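# The Gödel class with equality is undecidable for Krom formulas

Claude

*Autonomous unpublished manuscript*

We study the satisfiability problem for Krom formulas, the prenex first-order sentences whose clauses have at most two literals. In 1982 Aanderaa, Börger and Gurevich classified their prefix classes in the presence of equality, except for the Gödel–Kalmár–Schütte case, whose smallest prefix is $\forall\forall\exists$.

We settle this case. Satisfiability and finite satisfiability are undecidable for Krom sentences with equality and prefix $\forall\forall\exists$, even when all clauses are also Horn and all predicates are unary or binary. This strengthens Goldfarb's theorem on the Gödel class and completes the classification. With equality, a Krom prefix class is decidable if and only if its prefix is of the form $\exists^*\forall^*$, $\exists^*\forall\exists^*$ or $\forall\exists\forall$.

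The proof adapts the edge representation with which Lin, Lu and Tan remove equality from two-variable logic. We use it in the opposite direction, to replace long clauses by equations.

## 1 INTRODUCTION

A *Krom sentence* is a prenex first-order sentence, without function or constant symbols, whose matrix is a conjunction of clauses with at most two literals. Equations and their negations count as literals. The sentence is *Horn* if every clause has at most one positive literal. Krom [9] showed that satisfiability of Krom sentences is undecidable. The *prefix problem* asks for which quantifier prefixes it is decidable.

The answer differs from the one for arbitrary matrices. Without equality, the Krom classes with prefixes $\exists^*\forall^*\exists^*$ (the Maslov class) and $\forall\exists\forall$ are decidable [4, 12], although the unrestricted classes are not. With equality, Aanderaa, Börger and Gurevich [2] solved the prefix problem except for the Gödel–Kalmár–Schütte case, that is, the prefixes in $\exists^*\forall^*\exists^*$ that contain $\forall\forall\exists$. Goldfarb [6] later proved that the class $\forall\forall\exists$ with equality is undecidable, but his sentences are not Krom. As far as we know, the Krom case has remained open.

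There are two obstacles. First, a Krom clause cannot combine two facts. Even the statement that there is at most one zero, $Z(x)\wedge Z(y)\to x=y$, has three literals.

Second, there is little room to simulate such clauses. The prefix $\forall\forall\exists$ gives two elements $a,b$ one witness for $(a,b)$ and one for $(b,a)$. It is tempting to reserve one of them for the simulation. However, Goldfarb, Gurevich and Shelah [7] showed that the class becomes decidable when only one witness per unordered pair is required. Some witnesses therefore have to serve both purposes.

*Our contribution.* We show that satisfiability and finite satisfiability are undecidable for Krom Horn sentences with equality and prefix $\forall\forall\exists$ (Theorem 5.1). This settles all the remaining prefixes (Corollary 5.2).

Our starting point is the *edge representation* of Lin, Lu and Tan [11, Section 4]. They replace pairs by elements, so that facts about a pair become unary facts about its representative. They also treat separately the kings, which are the elements that cannot be duplicated.

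We let the witness of a pair be its representative. Unless the witness is a king, we can make one copy of it for each combination of facts that it has to record. Two facts about a pair can then be combined at the representative, using one equation and two further Krom clauses. This gives a general reduction, which applies whenever facts never need to be combined at a pair whose witness is a king. We then encode counter machines by Horn rules that have this property.

*Related works.* The closest results are those in [2, 6, 7]. Our induction in Subsection 4.2 adapts Goldfarb's idea [6] of forcing a relation to be functional by a chain of elements that code pairs of numbers. The new points in that part are that the argument uses only Horn rules and that it meets the condition on kings. Encoding counter machines by Krom Horn clauses goes back to Aanderaa [1] and Börger. The term *king* is from [8]. We refer to the monograph [5] for the history of these problems.

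*Organization.* Section 2 introduces rule systems, a notation for sentences with prefix $\forall\forall\exists$. Section 3 shows how to eliminate rules with two premises. Section 4 encodes counter machines. Section 5 derives the main results, and Section 6 concludes.

## 2 RULE SYSTEMS

It is convenient to write the witness of $(x,y)$ as a product $xy$ and to allow some nested products. We define this notation in Subsection 2.1 and translate it to first-order sentences in Subsection 2.2.

### 2.1 Definition and terminology

*Terms* are built from the variables $x,y$ with one binary operation, written as juxtaposition. The operation need not be associative or commutative. All predicates are unary or binary.

The *local pairs* form the smallest set of pairs of terms such that:

- $(x,y)$ is a local pair;
- if $(s,t)$ is a local pair, then so is every pair with both components in $\{s,t,st\}$.

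For example, $(y,x)$, $(xy,y)$ and $((xy)y,y)$ are local. A *local atom* is a relational atom or an equation whose arguments are among the components of one local pair.

A *rule* is an implication with at most two premises. Its premises are local atoms, and its conclusion is a local atom or $\mathsf{false}$. The variables are universally quantified. A rule is *linear* if it has at most one premise. A conjunction in a conclusion abbreviates several rules with the same premises.

*Definition 2.1.* A *rule system* $\Sigma$ consists of a finite set of rules and a list $U_1,\dots,U_r$ of unary predicates, such that:

- no premise is an equation;
- in a rule with two premises, the first premise, called the *guard*, contains no product.

A *model* of $\Sigma$ is a structure with a total binary operation in which all the rules hold and each $U_i$ is non-empty.

### 2.2 Linear rules

The next lemma applies to arbitrary linear rules.

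**Lemma 2.2.** *From a finite set of linear rules one can compute a Krom Horn sentence $\forall x\forall y\exists z\,\psi$, with equality and with only unary and binary predicates, that has a model over exactly the same universes.*

*Proof.* Write a local atom as $\rho(s,t)$, where $\rho(x,y)$ is an atom without products and $(s,t)$ is local. Fix a derivation
$$(x,y)=(s_0,t_0),\ (s_1,t_1),\ \dots,\ (s_n,t_n)=(s,t).$$
For each $i<n$ there are variables $v_i,v_i'\in\{x,y,z\}$ such that $(s_{i+1},t_{i+1})$ results from $(v_i,v_i')$ by substituting $s_i,t_i,s_it_i$ for $x,y,z$. Take fresh binary predicates $T_0,\dots,T_n$ and the equivalences
$$T_n(x,y)\leftrightarrow\rho(x,y),\qquad T_i(x,y)\leftrightarrow T_{i+1}(v_i,v_i')\quad(i<n).$$
Each equivalence consists of two Krom Horn clauses.

When $z$ is read as $xy$, these equivalences define $T_n,\dots,T_0$ in turn. They imply $T_i(s_i,t_i)\leftrightarrow T_{i+1}(s_{i+1},t_{i+1})$, and hence $T_0(x,y)\leftrightarrow\rho(s,t)$.

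Let $\psi$ consist of these equivalences, for all atoms in the rules, together with the rules in which each atom is replaced by its $T_0(x,y)$. A model of the rules expands to a model of the sentence. Conversely, a model of the sentence satisfies the rules when the operation is a Skolem function for $z$. □

## 3 ELIMINATING THE SECOND PREMISE

In this section we turn a rule system $\Sigma$ into a set $\Sigma^*$ of linear rules. Subsection 3.1 gives the reduction. Subsection 3.2 gives a condition under which it preserves satisfiability.

### 3.1 The reduction

Let the rules of $\Sigma$ with two premises be
$$\gamma_j\wedge\beta_j\to\eta_j\qquad(1\leqslant j\leqslant m),$$
where $\gamma_j$ is the guard. For a term $t$, define
$$d_0(t):=tt,\qquad d_{i+1}(t):=t\,d_i(t),\qquad e_i(t):=d_i(t)\,d_{i+1}(t).$$
For $t\in\{x,xy\}$ the pair $(t,t)$ is local. Hence so are the pairs $(t,d_i(t))$, $(d_i(t),d_{i+1}(t))$ and $(d_i(t),e_i(t))$.

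Let $G$ and $R$ be fresh predicates. The set $\Sigma^*$ consists of the linear rules of $\Sigma$ and the following rules, for $1\leqslant i\leqslant r$ and $1\leqslant j\leqslant m$:
$$
\begin{array}{ll}
\text{(K1)} & G(xx)\\
\text{(K2)} & G(x)\to U_i(e_{m+i}(x))\\
\text{(K3)} & \gamma_j\to e_j(xy)=d_j(xy)\\
\text{(K4)} & \beta_j\to R(d_j(xy),e_j(xy))\\
\text{(K5)} & R(d_j(xy),d_j(xy))\to\eta_j
\end{array}
$$

The element $xy$ represents the pair $(x,y)$ and has two auxiliary elements for each rule. The guard merges them, and the second premise draws an edge between them. When both premises hold, the edge is a loop, which triggers the conclusion.

**Lemma 3.1.** *Every model of $\Sigma^*$ is a model of $\Sigma$.*

*Proof.* By (K1) and (K2), each $U_i$ is non-empty. If $\gamma_j$ and $\beta_j$ hold, then (K3) and (K4) give $R(d_j(xy),d_j(xy))$, and (K5) gives $\eta_j$. □

### 3.2 Frugal models

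Let $\mathcal A$ be a structure with universe $A$, a *partial* binary operation, and a designated subset of $A$ whose members are called *kings*.

An atom *fails* at $(a,b)$ if its terms are defined at $(a,b)$ and it is false there. It is *secured* at $(a,b)$ if its terms are defined, it is true, and, in the case of an equation, the common value of the two sides is a king. The conclusion $\mathsf{false}$ is never secured.

*Definition 3.2.* $\mathcal A$ is a *frugal model* of $\Sigma$ if the following conditions hold.

- (F1) Each $U_i$ is non-empty. For every rule and every pair $(a,b)$, some premise fails or the conclusion is secured.
- (F2) If $ab$ is a king, then $a\neq b$, $ab\neq a$, and no guard holds at $(a,b)$.
- (F3) There is a non-king $o$ such that, for every non-king $a$, the products $aa$ and $ao$ are undefined and no guard holds at $(a,o)$.

Condition (F2) is the main one. A king may be the witness of many different pairs, so we never combine facts at it. Condition (F3) leaves room for the auxiliary elements.

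**Lemma 3.3.** *If $\Sigma$ has a frugal model $\mathcal A$, then $\Sigma^*$ has a model, which is finite if $\mathcal A$ is finite.*

*Proof.* A *label* is a pair of subsets of $\{1,\dots,m\}$. The label of $(a,b)\in A^2$ is
$$\sigma(a,b):=\bigl(\{j\mid\gamma_j\text{ holds at }(a,b)\},\ \{j\mid\eta_j\text{ is secured at }(a,b)\}\bigr).$$
Choose $u_i\in U_i^{\mathcal A}$ for each $i$. We construct a model $\mathcal B$ in three steps.

(*Step 1: the elements and predicates.*) The universe $B$ is the disjoint union of:

- the set $A$;
- the set of *representatives* $(a,\sigma,\varepsilon)$, where $a$ is a non-king, $\sigma$ is a label and $\varepsilon\in\{0,1\}$;
- the set of *probes* $[g,i]$, where $g$ is a representative and $1\leqslant i\leqslant m+r+1$.

Let $\pi:B\to A$ fix $A$, send $(a,\sigma,\varepsilon)$ to $a$, and send every probe to $o$. A king is its own only preimage. A predicate of $\Sigma$ holds of a tuple in $\mathcal B$ exactly when it holds of its image under $\pi$.

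The predicate $G$ holds of the representatives. The predicate $R$ holds of all pairs of distinct elements. Its only loops are at the probes $[g,j]$ such that $g$ has a label $(\Gamma,\Delta)$ with $j\in\Delta$.

(*Step 2: the operation.*) Let $p,q\in B$, $a=\pi(p)$ and $b=\pi(q)$. The *default* value of $pq$ is as follows.

- If $ab$ is a king, it is $ab$.
- Otherwise it is $(c,\sigma(a,b),\varepsilon)$. Here $c=ab$ if this product is defined, and $c=o$ if not. The bit $\varepsilon$ is $1$ exactly when $p$ is a representative with bit $0$.

By (F2) and the choice of $\varepsilon$, the default value is never $p$.

For a representative $g$ with label $(\Gamma,\Delta)$, write $[g,0]$ for the default value of $gg$. It is a representative different from $g$, and its image is $o$ by (F3). We override the default on the following *exceptional* pairs:
$$
\begin{array}{ll}
g\,[g,i]:=[g,i+1] & \text{for }0\leqslant i\leqslant m+r,\\
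{[g,j]}\,[g,j+1]:=[g,j] & \text{for }j\in\Gamma,\\
{[g,m+i]}\,[g,m+i+1]:=u_i\quad & \text{for }1\leqslant i\leqslant r.
\end{array}
$$
These pairs are all different, and none has equal components. None of the new values is a representative. The equality $pq=p$ holds only in the second line.

(*Step 3: verification.*) The image of an exceptional pair is $(a,o)$ for some non-king $a$. By (F3), no guard holds at it and $ao$ is undefined. Therefore $\pi(pq)=\pi(p)\pi(q)$ whenever the right side is defined.

By induction on terms, a premise that fails at $(\pi(p),\pi(q))$ is false at $(p,q)$. Likewise, a conclusion secured at $(\pi(p),\pi(q))$ is true at $(p,q)$. For equations this uses that a king has only one preimage. By (F1), $\mathcal B$ thus satisfies the linear rules of $\Sigma$.

Every product $pp$ has its default value, which is a representative by (F2). This gives (K1). For a representative $g$ we have $d_i(g)=[g,i]$ for $i\leqslant m+r+1$. Hence $e_{m+i}(g)=u_i$, which gives (K2).

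It remains to check (K3)–(K5) at a pair $(p,q)$. Let $g=pq$. There are two cases.

- *$g$ is a representative.* Then its label $(\Gamma,\Delta)$ is $\sigma(\pi(p),\pi(q))$. We have $e_j(g)=d_j(g)$ if and only if $j\in\Gamma$, which gives (K3). There is an $R$-loop at $d_j(g)$ if and only if $j\in\Delta$, which gives (K5).

  For (K4), suppose $\beta_j$ holds at $(p,q)$. If $j\notin\Gamma$, then $d_j(g)\neq e_j(g)$, so $R$ holds between them. If $j\in\Gamma$, then neither premise fails at $(\pi(p),\pi(q))$. By (F1) we get $j\in\Delta$, so the required loop is present.

- *$g$ is not a representative.* Then $(p,q)$ is exceptional or $\pi(p)\pi(q)$ is a king. In both situations $\gamma_j$ is false, which gives (K3).

  Since $g$ is not a representative, a product $gq'$ can be a probe only if $q'$ is a probe. The element $d_0(g)$ is not a probe, so by induction no $d_i(g)$ is a probe. Hence $e_j(g)\neq d_j(g)$, and there is no $R$-loop at $d_j(g)$. This gives (K4) and (K5).

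Thus $\mathcal B\models\Sigma^*$. If $A$ is finite, so is $B$. □

## 4 ENCODING COUNTER MACHINES

A *machine* $M$ is a deterministic two-counter machine with an initial state $p_0$ and two halting states, $\mathsf{acc}$ and $\mathsf{rej}$. Both counters start at $0$. Each non-halting state $p$ has one instruction, of one of three kinds:

- increment the first counter and go to $q$;
- go to $q$ if the first counter is zero, and otherwise decrement it and go to $q'$;
- swap the counters and go to $q$.

Such machines can simulate any Turing machine on a given input [13]. Hence rejection is undecidable, and no recursive set contains all accepting machines and no rejecting machine.

We define a rule system $\Sigma_M$ in Subsection 4.1. We show that it has no model if $M$ rejects (Subsection 4.2), and that it has a frugal model otherwise (Subsection 4.3).

### 4.1 The rules

The intended elements are the natural numbers, which will be the kings, together with *markers* $\langle b\rangle$ and *cells* $\langle i,b\rangle$ for $i\leqslant b$. There are three *pointers*:

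- $P_0$ leads from a positive number to its predecessor;
- $P_1$ leads from $\langle i,b\rangle$ to $i$;
- $P_2$ leads from $\langle b\rangle$ and from $\langle i,b\rangle$ to $b$.

The main task is to force these relations to be functional, although no rule can mention an element together with two arbitrary values of its pointer.

The predicates required to be non-empty are $Z$ and $W$. We abbreviate
$$x^-:=(xy)y.$$
Unless stated otherwise, $k$ ranges over $\{0,1,2\}$. The first group of rules describes the numbers.
$$
\begin{array}{rll}
(1)& Z(x)\to N(x),\qquad P_0(x,y)\to N(x)\wedge \mathit{Pos}(x)\\
(2)& Z(x)\wedge Z(y)\to x=y\\
(3)& P_k(y,x)\wedge T(x)\to T_k(y),\qquad P_k(y,x)\wedge T_k(y)\to T(x) & (T\in\{Z,\mathit{Pos}\})\\
(4)& S_k(x,y)\to P_k(x,xy)\wedge P_0(y,xy) & (k\in\{1,2\})\\
(5)& \mathit{Pos}(x)\wedge N(y)\to D(x,y)\\
(6)& D(x,y)\to S_2(xy,x)\wedge P_2(xy,x^-)\\
(7)& D(x,y)\wedge P_0(y,x^-)\to x=y
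\end{array}
$$
Here $Z$, $\mathit{Pos}$ and $N$ stand for zero, positive number and number. The atom $S_k(x,y)$ says that $y$ is one more than the $P_k$-value of $x$. The atom $D(x,y)$ says that $x^-$ is the predecessor of $x$. This predecessor is reached through the marker $xy$, so the witness of $(x,y)$ itself is not a king.

The second group makes the pointers functional. In (9), $c$ abbreviates $y(xy)$.
$$
\begin{array}{rll}
(8)& T(y,x)\wedge \mathit{Pos}(x)\to D(x,y)\wedge L_k(y,x^-) & (T\in\{P_k,L_k\})\\
(9)& P_k(y,x)\wedge \mathit{Pos}(x)\to \mathit{First}(c)\wedge E(xy,c)\wedge C_k(y,c)\\
(10)& Z(x)\wedge \mathit{First}(y)\to P_1(y,x)\\
(11)& C_k(x,y)\to S_1(y,yx)\\
(12)& C_k(x,y)\wedge L_k(x,yx)\to C_k(x,xy)\wedge X(y,xy)\\
(13)& C_k(x,y)\wedge P_k(x,yx)\to \mathit{Last}(y)\\
(14)& X(x,y)\to S_1(x,xy)\wedge P_1(y,xy)\wedge E(yx,x)\wedge E(yx,y)\\
(15)& E(x,y)\to P_2(x,xy)\wedge P_2(y,xy)\\
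(16)& P_2(y,x)\wedge \mathit{Last}(y)\to P_1(y,x)
\end{array}
$$
The atom $L_k(y,x)$ says that $x$ is less than the $P_k$-value of $y$. Each positive value $u$ of a pointer starts a chain of cells $\langle0,u-1\rangle,\langle1,u-1\rangle,\dots$. The predicate $C_k$ ties these cells to the owner of the pointer, $X$ links consecutive cells, and $E$ links elements with the same $P_2$-value. When the first component reaches $n-1$ for a value $n$ of the pointer, the two components are equated. This forces $u=n$.

The last group describes the run of $M$. Rules (19)–(21) are included for each instruction of the corresponding kind.
$$
\begin{array}{rll}
(17)& \mathit{Up}(x)\wedge W(y)\to P_0(yx,x),\qquad Q_p(x,y)\to \mathit{Up}(x) & (\text{all states }p)\\
(18)& Z(x)\to Q_{p_0}(x,x),\qquad Q_{\mathsf{rej}}(x,y)\to\mathsf{false}\\
(19)& D(x,y)\wedge Q_p(x^-,y)\to Q_q(x,y) & (\text{increment})\\
(20)& Z(x)\wedge Q_p(x,y)\to Q_q(x,y),\qquad D(x,y)\wedge Q_p(x,y)\to Q_{q'}(x^-,y) & (\text{test})\\
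(21)& Q_p(x,y)\to Q_q(y,x) & (\text{swap})
\end{array}
$$

The arguments of every atom lie in $\{s,t,st\}$, where $(s,t)$ is one of the local pairs $(x,y)$, $(y,x)$, $(xy,y)$ and $(y,xy)$. No premise is an equation, and no guard contains a product. So $\Sigma_M$ is a rule system.

### 4.2 Machines that reject

Fix a model of $\Sigma_M$. We call $u$ a *successor* of $a$ if $P_0(u,a)$ holds. We call $a$ *rigid* if, for all $k$, $w$ and $u$,
$$P_k(w,a)\ \text{ and }\ P_k(w,u)\quad\text{imply}\quad u=a.$$

**Lemma 4.1.** *Let $a$ be rigid.*

- (a) *If $u$ is a successor of $a$ and $D(u,w)$ holds, then $(uw)w=a$.*
- (b) *The element $a$ has at most one successor.*
- (c) *If $P_k(w,a)$ and $S_k(w,u)$ hold, where $k\in\{1,2\}$, then $u$ is a successor of $a$.*
- (d) *If $E(w,w')$ holds, then $P_2(w,a)$ holds if and only if $P_2(w',a)$ does.*

*Proof.* (a) Let $h=uw$. Rule (6) gives $S_2(h,u)$ and $P_2(h,hw)$. Rule (4) then gives $P_0(u,hu)$ and $P_2(h,hu)$. Rigidity applied to $P_0$ yields $hu=a$. Rigidity applied to $P_2$ then yields $hw=a$.

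(b) Let $u,u'$ be successors of $a$. Rules (1) and (5) give $D(u,u')$. By (a) we have $(uu')u'=a$, so (7) gives $u=u'$.

(c) Rule (4) gives $P_k(w,wu)$ and $P_0(u,wu)$. By rigidity, $wu=a$.

(d) By (15), $ww'$ is a $P_2$-value of both $w$ and $w'$. If $a$ is a $P_2$-value of either one, then $ww'=a$. □

A *ladder* is a sequence $a_0,\dots,a_n$ such that $Z(a_0)$ holds and each $a_{i+1}$ is a successor of $a_i$. By (1), all its elements satisfy $N$, and $a_1,\dots,a_n$ satisfy $\mathit{Pos}$.

**Lemma 4.2.** *Every element of a ladder is rigid.*

*Proof.* We show that $a_n$ is rigid by induction on $n$. Suppose $P_k(w,a_n)$ and $P_k(w,u)$ hold. If $n=0$, then (3) gives $Z(u)$, and (2) gives $u=a_0$.

Now let $n\geqslant1$, and assume that $a_0,\dots,a_{n-1}$ are rigid. Starting from $P_k(w,a_n)$, repeated use of (8) and Lemma 4.1(a) gives
$$L_k(w,a_i)\qquad\text{for every }i<n.\tag{$*$}$$
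Rule (3) gives $\mathit{Pos}(u)$. Let $h=uw$. By (8) and (6), we have $S_2(h,u)$.

We construct $c_0,\dots,c_{n-1}$ such that, for each $i<n$:

- $C_k(w,c_i)$ and $P_1(c_i,a_i)$ hold;
- $c_i$ is joined to $h$ by a non-empty walk of $E$-edges, ignoring directions.

By (9) and (10), we can take $c_0=wh$.

Suppose $c_i$ has been constructed. Rule (11) gives $S_1(c_i,c_iw)$. By Lemma 4.1(b) and (c),
$$c_iw=a_{i+1}.\tag{$**$}$$
If $i+1<n$, put $c_{i+1}=wc_i$. By $(*)$, $(**)$ and (12), we have $C_k(w,c_{i+1})$ and $X(c_i,c_{i+1})$. Rule (14) gives $S_1(c_i,c_ic_{i+1})$, so again $c_ic_{i+1}=a_{i+1}$. The same rule then gives $P_1(c_{i+1},a_{i+1})$ and a common $E$-neighbour of $c_i$ and $c_{i+1}$. This completes the construction.

For $i=n-1$, equation $(**)$ and rule (13) give $\mathit{Last}(c_{n-1})$. Since $c_{n-1}$ lies on an $E$-edge, it has a $P_2$-value $v$ by (15). By (16), $v$ is also a $P_1$-value of $c_{n-1}$. Since $a_{n-1}$ is rigid, $v=a_{n-1}$.

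Applying Lemma 4.1(d) along the walk to $h$, we obtain $P_2(h,a_{n-1})$. Since $S_2(h,u)$ holds, $u$ is a successor of $a_{n-1}$ by Lemma 4.1(c). Hence $u=a_n$ by Lemma 4.1(b). □

**Lemma 4.3.** *If $M$ rejects, then $\Sigma_M$ has no model.*

*Proof.* Suppose there is a model. We show by induction along the run that, for each configuration $(p,i,j)$, there is a ladder $a_0,\dots,a_n$ with $n\geqslant i,j$ and $Q_p(a_i,a_j)$. For the initial configuration this follows from (18), since $Z$ is non-empty. For the induction step there are three cases.

- *Increment.* If $i=n$, we first extend the ladder using (17) and an element of $W$. Rule (5) gives $D(a_{i+1},a_j)$. By Lemmas 4.2 and 4.1(a), the value of $x^-$ at this pair is $a_i$. So (19) gives $Q_q(a_{i+1},a_j)$.
- *Test.* If $i=0$, the first rule in (20) gives $Q_q(a_0,a_j)$. If $i>0$, then $D(a_i,a_j)$ holds and $x^-$ has value $a_{i-1}$ at this pair. The second rule gives $Q_{q'}(a_{i-1},a_j)$.
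- *Swap.* Rule (21) gives $Q_q(a_j,a_i)$.

Thus $Q_{\mathsf{rej}}$ is non-empty, which contradicts (18). □

### 4.3 Machines that do not reject

**Lemma 4.4.** *If $M$ does not reject, then $\Sigma_M$ has a frugal model. If $M$ accepts, it has a finite frugal model.*

*Proof.* If $M$ accepts, let $\ell$ be an integer greater than every counter value in the run. Otherwise let $\ell=\infty$.

(*Step 1: the elements and predicates.*) The universe consists of:

- the natural numbers $n\leqslant\ell$, which are the kings;
- the markers $\langle b\rangle$ with $0\leqslant b<\ell$;
- the cells $\langle i,b\rangle$ with $0\leqslant i\leqslant b<\ell$;
- two further elements $\star$ and $o$.

Define partial functions $v_0,v_1,v_2$ by
$$v_0(n)=n-1\ \ (n\geqslant1),\qquad v_1(\langle i,b\rangle)=i,\qquad v_2(\langle b\rangle)=v_2(\langle i,b\rangle)=b.$$
The *rank* $\operatorname{rk}(a)$ is the largest defined value $v_k(a)$, or $-1$ if none is defined. Thus a number $n$ has rank $n-1$, while $\langle b\rangle$ and $\langle i,b\rangle$ have rank $b$.

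The predicates hold exactly in the following cases. Here $n,n'$ are numbers, and a condition on $v_k(a)$ includes that it is defined.

- $Z(0)$, $W(\star)$, and $N(n)$ for all $n$.
- $\mathit{Pos}(n)$ if $n>0$, and $\mathit{Up}(n)$ if $n<\ell$.
- $P_k(a,n)$ if $n=v_k(a)$, and $L_k(a,n)$ if $n<v_k(a)$.
- $Z_k(a)$ if $v_k(a)=0$, and $\mathit{Pos}_k(a)$ if $v_k(a)>0$.
- $S_1(\langle i,b\rangle,i+1)$ and $S_2(\langle b\rangle,b+1)$.
- $D(n,a)$ if $n\geqslant1$ and either $a$ is a number or $n\leqslant\operatorname{rk}(a)$.
- $C_k(a,\langle i,b\rangle)$ if $v_k(a)=b+1$.
- $X(\langle i,b\rangle,\langle i+1,b\rangle)$ and $E(\langle b\rangle,\langle i,b\rangle)$.
- $\mathit{First}(\langle0,b\rangle)$ and $\mathit{Last}(\langle b,b\rangle)$.
- $Q_p(n,n')$ if $(p,n,n')$ occurs in the run of $M$.

(*Step 2: the operation.*) Only the following products are defined.

| Line | Product | Value | Condition |
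|---|---|---|---|
| (P1) | $n\cdot a$ | $\langle n-1\rangle$ | $D(n,a)$ |
| (P2) | $\langle b\rangle\cdot a$ | $b$ | $a$ is a number, or $\operatorname{rk}(a)>b$, or $E(\langle b\rangle,a)$ |
| (P3) | $a\cdot\langle b\rangle$ | $\langle0,b\rangle$ | $\operatorname{rk}(a)>b$ |
| (P4) | $\langle i,b\rangle\cdot a$ | $i+1$ | $\operatorname{rk}(a)>b$, or $X(\langle i,b\rangle,a)$ |
| (P5) | $a\cdot\langle i,b\rangle$ | $\langle i+1,b\rangle$ | $\operatorname{rk}(a)>b$ and $i<b$ |
| (P6) | $\langle i,b\rangle\cdot(i+1)$ | $i$ | none |
| (P7) | $\langle i+1,b\rangle\cdot\langle i,b\rangle$ | $\langle b\rangle$ | $i<b$ |
| (P8) | $\star\cdot n$ | $n+1$ | $n<\ell$ |

No pair falls under two lines. In (P3) and (P5), the right factor is respectively a marker or a cell of smaller rank than the left factor, and this happens in no other line. The remaining lines have different kinds of left factor, except for (P4), (P6) and (P7). In (P4) the right factor has rank greater than $b$ or is the next cell. In (P6) it is a number of rank $i\leqslant b$. In (P7) it is the previous cell.

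(*Step 3: conditions (F2) and (F3).*) For a non-king $a$, the table defines neither $aa$ nor $ao$. A king is produced only by (P2), (P4), (P6) and (P8). In these lines the left factor is not a king, so it differs from the value. It also differs from the right factor, since $aa$ is undefined for non-kings.

Every guard other than $C_k(x,y)$ implies that $x$ is a number. Such a guard holds neither at a pair whose product is a king nor at a pair $(a,o)$ with $a$ a non-king. If $C_k(x,y)$ holds, then $y$ is a cell of smaller rank than $x$. So $y\neq o$, and $xy$ is either a cell or undefined. This proves (F2) and (F3).

(*Step 4: condition (F1).*) The predicates $Z$ and $W$ are non-empty. Rules (1)–(3), (5), (10), (16), (18) and (21), the second rule in (17) and the first rule in (20) contain no product. They hold by Step 1, and the equation in (2) is between kings.

For each remaining rule, we may assume that its product-free premises hold, since otherwise one of them fails.

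- *Rule (4).* By (P6) or (P2), $xy=v_k(x)=y-1$.
- *Rules (6), (7), (19) and the second rule in (20).* Here $D(x,y)$ holds. By (P1) and (P2), $xy=\langle x-1\rangle$ and $x^-=x-1$. This gives (6). In (7), either the second premise fails or $y$ is the king $x$. The machine rules hold by the definition of the predicates $Q_p$.
- *Rule (8).* We have $1\leqslant x\leqslant v_k(y)$. So $D(x,y)$ holds and $x^-=x-1<v_k(y)$.
- *Rule (9).* We have $x=v_k(y)\geqslant1$. By (P1) and (P3), $xy=\langle x-1\rangle$ and $c=\langle0,x-1\rangle$. All three conclusions hold.
- *Rules (11)–(13).* We have $y=\langle i,b\rangle$ and $v_k(x)=b+1$. By (P4), $yx=i+1$, which gives (11). The second premise of (12) holds exactly when $i<b$, and then $xy=\langle i+1,b\rangle$ by (P5). The second premise of (13) holds exactly when $i=b$.
- *Rule (14).* We have $x=\langle i,b\rangle$ and $y=\langle i+1,b\rangle$. By (P4) and (P7), $xy=i+1$ and $yx=\langle b\rangle$.
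- *Rule (15).* We have $x=\langle b\rangle$ and $y=\langle i,b\rangle$. By (P2), $xy=b$.
- *The first rule in (17).* We have $x<\ell$ and $y=\star$. By (P8), $yx=x+1$.

So the structure is a frugal model. It is finite when $\ell$ is finite. □

## 5 THE PREFIX PROBLEM

For a machine $M$, let $\Psi_M$ be the sentence obtained by applying Lemma 2.2 to $\Sigma_M^*$. It is computable from $M$ and has the following properties.

- If $M$ rejects, then $\Psi_M$ is unsatisfiable, by Lemmas 4.3 and 3.1.
- If $M$ does not reject, then $\Psi_M$ is satisfiable, by Lemmas 4.4 and 3.3.
- If $M$ accepts, then $\Psi_M$ has a finite model, by the same two lemmas.

The first two items reduce non-rejection to satisfiability. By the first and third, the machines $M$ for which $\Psi_M$ has a finite model include all accepting machines and no rejecting one. They therefore do not form a recursive set. This proves our main result.

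**Theorem 5.1.** *Satisfiability and finite satisfiability are undecidable for Krom sentences with equality and prefix $\forall\forall\exists$. This holds even for sentences that are also Horn and use only unary and binary predicates.*

*Remark 1.* The class is in fact a *conservative reduction class*. That is, there is a computable map from all first-order sentences into it that preserves and reflects both satisfiability and finite satisfiability. By a theorem of Gurevich [5, Section 2.1], for a recursive class it suffices to give a computable map that preserves finite satisfiability and unsatisfiability. We map $\varphi$ to $\Psi_M$, where $M$ searches in parallel for a finite model of $\varphi$ and for a refutation of $\varphi$. It accepts in the first case and rejects in the second.

To obtain the classification, we use the following known results.

- With equality and arbitrary matrices, satisfiability is decidable for the prefixes $\exists^*\forall^*$ and $\exists^*\forall\exists^*$ [5, Chapter 6].
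- With equality, it is decidable for Krom sentences with prefix $\forall\exists\forall$ [2].
- Even without equality, it is undecidable for Krom sentences with each of the prefixes $\exists\forall\exists\forall$, $\forall\exists\exists\forall$ and $\forall\exists\forall\forall$. See [1, 4, 10] and [5, Section 5.1].

**Corollary 5.2.** *Let $\Pi$ be a quantifier prefix. Satisfiability of Krom sentences with equality and prefix $\Pi$ is decidable if and only if $\Pi$ is of the form $\exists^*\forall^*$, $\exists^*\forall\exists^*$ or $\forall\exists\forall$.*

*Proof.* (if) These are the decidable classes listed above.

(only if) By adding dummy quantifiers, undecidability passes from a prefix to every prefix that contains it as a subsequence. Suppose $\Pi$ is of none of the three forms. If it contains $\forall\forall\exists$ as a subsequence, Theorem 5.1 applies.

Otherwise, exactly one universal quantifier precedes the last existential one. So $\Pi=\exists^a\forall\exists^b\forall^c$, where $b,c\geqslant1$ and $(a,b,c)\neq(0,1,1)$. Then $\Pi$ contains $\exists\forall\exists\forall$, $\forall\exists\exists\forall$ or $\forall\exists\forall\forall$. □

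## 6 CONCLUDING REMARKS

We have shown that the prefix $\forall\forall\exists$ with equality is undecidable already for Krom Horn sentences, which completes the prefix classification of Krom sentences with equality.

The result also marks a limit for the elimination of equality. Two-variable logic admits a linear time reduction to its equality-free fragment [11]. For the Maslov class no computable reduction of this kind exists, since the equality-free class is decidable. The finite model property of that class [3] is also lost when equality is added, because it would imply decidability.

Our reduction depends on the equation in (K3). It therefore says nothing about equality-free Krom sentences with prefixes $\forall\exists\forall\exists^n$ for $n\geqslant1$, whose status is, as far as we know, still open.
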